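\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[The Bleher--Major theorem by the maximum principle]
{The Dyson Hierarchical Model with Continuous Symmetry:
A Proof of the Bleher--Major Theorem by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
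\keywords{Dyson's hierarchical model, continuous symmetry, Thouless
effect, Burgers equation, maximum principle, local limit theorem}

\begin{document}

\begin{abstract}
We consider Dyson's hierarchical model with $O(r)$-symmetry, $r\ge2$,
and potential $-l(d)d^{-2}$, where $d$ is the hierarchical distance and
$l_n=l(2^n)$ increases slowly. Bleher and Major proved that this model has
a phase transition exactly when $\sum l_n^{-1}<\infty$, and that its
magnetization vanishes at the critical point. They also found the critical
asymptotics and the limit law of the mean spin at every temperature. We give
a short, self-contained proof of these results under fewer hypotheses.
The renormalization group is written as one parabolic equation for the
magnetization in an external field. An affine supersolution handles the high
temperature phase and the passage into it. One gradient estimate, obtained
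from the maximum principle, replaces the inductive low temperature analysis.
The proof also applies to spins distributed uniformly on a sphere.
\end{abstract}

\maketitle

\noindent{\bf Contents}

\smallskip\noindent
\begin{tabular}{rl}
1.& Introduction. Statement of the Main Results.\\
2.& Reduction to a Parabolic Equation. Plan of the Proof.\\
3.& The Auxiliary Theorems.\\
4.& Estimates by Explicit Barriers. The proof of Theorem 3.2.\\
5.& The Gradient Estimate. The proof of Theorem 3.3.\\
6.& One Step in the Low Temperature Region. The proof of Theorem 3.4.\\
7.& Estimates of the Densities. The proof of Theorem 3.5.\\
8.& Dependence on the Temperature. The proof of Theorems 3.6 and 1.2.\\
& Appendix\\
& References
\end{tabular}

\section{Introduction. Statement of the Main Results.}

This paper is about Dyson's hierarchical model with spins
$\sigma(j)\in\R^r$, $r\ge2$. For $i\ne j$ put $d(i,j)=2^{n-1}$, where $n$ is
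the least integer for which one of the blocks
$\{(a-1)2^n+1,\dots,a2^n\}$ contains both $i$ and $j$. The Hamiltonian of
$2^n$ spins is
\begin{equation}\label{H}
\mathcal H_n(\sigma)=-\sum_{1\le i<j\le2^n}
\frac{l(d(i,j))}{d^2(i,j)}\,\sigma(i)\cdot\sigma(j),\qquad l(2^n)=l_n .
\end{equation}
The Gibbs measure at temperature $T$ is proportional to
$e^{-\mathcal H_n/T}\prod_j\nu(d\sigma(j))$, where the {\it free measure}
$\nu$ is rotation invariant.

Dyson \cite{D} showed that the Heisenberg version of this model is ordered at
low temperatures if $\sum l_n^{-1}<\infty$. He conjectured that this condition
is necessary, and that the magnetization has no jump at the critical point
(no {\it Thouless effect}). Bleher and Major \cite{BM} proved both conjectures
for a class of almost Gaussian free measures, and described the law of the
mean spin at all temperatures. Our aim is a simpler proof of their theorems.

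\medskip\noindent
{\bf Conditions on the sequence $l_n$.} We need the following three
conditions. They are Conditions 1, 3 and 4 of \cite{BM}.

\smallskip\noindent
{\bf Condition A.} $l_0=1$, $\;1\le l_{n+1}/l_n\le1.01$, and
$l_{n+1}/l_n\to1$.

\smallskip\noindent
{\bf Condition B.}
$\sup_n\sum_{j=1}^n\bigl(l_j\sum_{i=j}^nl_i^{-1}\bigr)^{-2}<\infty$.

\smallskip\noindent
{\bf Condition C.} $\sum_{n\ge1}l_n^{-1}>400/\kappa$.

\medskip\noindent
{\bf The free measures.} The class $\mathcal P_\kappa$, $\kappa>0$, consists
of the densities
\[
p(\bx)=C\,(1+\varepsilon(|\bx|^2))
\exp\Bigl(-\frac{|\bx|^2}2-\kappa\frac{|\bx|^4}4\Bigr),
\qquad\|\varepsilon\|_{C^4}<0.01 .
\]

\noindent
{\bf Notation.} We identify a radial function with a function of the radius.
The sign $\propto$ means equality up to a normalizing factor, $a\sim a'$ means
$a/a'\to1$, and $a\asymp a'$ means that $a/a'$ lies between two positive
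constants.

Let $p_n(\bx,T)$ be the density of the mean spin
$\bar\sigma_n=2^{-n}\sum_j\sigma(j)$. Put
$\bar M_n^2(T)=\E|\bar\sigma_n|^2$, and let $\tilde\nu_{n,T}$ be the law of
$\bar\sigma_n/\bar M_n(T)$. Let $\bar p_n(x,T)\propto p_n(x\be_1,T)$ be
normalized as a probability density on $x\ge0$, with mean $\hat M_n(T)$ and
standard deviation $V_n(T)$. Put
\begin{equation}\label{k}
k_n=2l_n+\sum_{j\ge1}2^{-j}l_{n+j}
\end{equation}
(this is $c^{(n)}$ in \cite{BM}). Let $M_n(T)$ be the mean of the density on
$x\ge0$ proportional to $e^{(k_n-l_n)x^2/2}\,\bar p_n(\sqrt T x,T)$.

To describe the limit law, take independent gamma variables $\Gamma_j$ of
scale $1$ and shape $(r-1)2^{j-2}$, and let $g$ be the density of
$\sum_{j\ge1}2^{-j}(\E\Gamma_j-\Gamma_j)$. Its Laplace transform
$\hat g(s)=\int e^{sx}g(x)\,dx$ is finite for $s>-2$, and
\begin{equation}\label{g}
\hat g(s)=e^{(r-1)s/4}\,(1+s/2)^{-(r-1)/2}\,\hat g(s/2)^2 .
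\end{equation}
This is the transform of the fixed point equation which defines $g$ in
\cite{BM}. Iterating it shows that no other centered density with an
exponential moment is a solution. Let $b$ be the standard deviation of the
density proportional to $e^{-2x/3}g(x)$, and let $\pi(x)$ be that density
shifted and scaled to mean $0$ and variance $1$. Note that
\begin{equation}\label{b}
b^2=(\log\hat g)''(-2/3)=\sum_{j\ge1}\frac{(r-1)2^{j-2}}{(2^j-2/3)^2}
>\frac9{32},\qquad\text{so}\quad b>\frac12 .
\end{equation}
The distance between $\pi$ and $\bar p_n$, viewed on a scale $V>0$, is
\[
\Delta_n(V,T)=\sum_{j=0}^2\ \sup_{x\ge-\hat M_n(T)/V}e^{|x|/3}
\Bigl|\frac{d^j}{dx^j}\bigl[V\bar p_n(\hat M_n(T)+Vx,T)-\pi(x)\bigr]\Bigr| .
\]

\begin{theorem}\label{T1}
Let Condition A hold and $\sum l_n^{-1}=\infty$. Let $\nu\ne\delta_0$ be any
rotation invariant probability measure with
$\int e^{a|\bx|^2}\nu(d\bx)<\infty$ for all $a$. Then for every $T>0$
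\begin{equation}\label{clt}
2^n\bar M_n^2(T)\to\chi(T)\in(0,\infty),\qquad
\tilde\nu_{n,T}\Rightarrow N(0,r^{-1}{\mathbf I}).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
There is $\kappa_0=\kappa_0(r)>0$ with the following property. Let $\nu$ have
a density in $\mathcal P_\kappa$ with $\kappa<\kappa_0$, let Conditions A--C
hold, and let $\sum l_n^{-1}<\infty$. Then there is $T_c\in(0,\infty)$ such
that:
\begin{enumerate}
\item For $T>T_c$ relation \eqref{clt} holds. For $T>T_c$ close to $T_c$ there
is an integer $\bar n=\bar n(T)$ such that
\[
T-T_c\asymp\sum_{j\ge\bar n}l_j^{-1},\qquad
\chi(T)\asymp 2^{\bar n}/l_{\bar n}.
\]
\item At $T=T_c$,
\[
M_n^2(T_c)\sim\frac{r-1}6\sum_{j\ge n}l_j^{-1}\to0,\qquad
\Delta_n\bigl(\hat M_n(T_c)/d_n,T_c\bigr)\to0,
\]
where $d_n=\frac{r-1}{2b}\,l_n\sum_{j\ge n}l_j^{-1}$.
\item For $T<T_c$ the limit $M(T)=\lim\hat M_n(T)$ exists and is positive, and
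\[
l_nV_n(T)\to\frac{bT}{3M(T)},\qquad\Delta_n(V_n(T),T)\to0 .
\]
For $T<T_c$ close to $T_c$ we have $M(T)\asymp(T_c-T)^{1/2}$.
\end{enumerate}
Moreover, for $T\le T_c$ we have $\bar M_n\sim\hat M_n\sim\sqrt T M_n$, and
$\tilde\nu_{n,T}$ converges to the uniform measure on the unit sphere.
\end{theorem}

These statements contain Theorems 1.3 and 1.5 of \cite{BM}. Two points of
wording differ. The normal law called standard there has covariance
$r^{-1}{\mathbf I}$, because $\tilde\nu_{n,T}$ has total variance $1$. The
square root law is stated for $T$ near $T_c$, which is how it is proved in
\cite[Theorem 3.4]{BM}. Condition 2 of \cite{BM} follows from Condition A,
Condition 5 is not needed, and our $\kappa_0$ does not depend on the sequence
$l_n$. The proofs in \cite{BM} are written for $\varepsilon=0$; we treat the
whole class $\mathcal P_\kappa$. Theorem \ref{T2} also holds, without
Condition C, for the uniform measure on the sphere (see the end of the
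Appendix).

\medskip
Let us compare the methods. The proof in \cite{BM} adapts the perturbation
theory of \cite{BM88}. It carries two inductive hypotheses on the densities and
their regularized Fourier transforms, and four more on their derivatives in
$T$. The first steps of the iteration and an intermediate region each need a
separate analysis. We follow instead one monotone function, the
magnetization in an external field, which obeys a comparison principle. The
a priori bounds then come from explicit barriers, whatever the size of the
magnetization, and the densities are recovered only at the end.

Several ingredients are known. The recursion ``square, then convolve with a
Gaussian'' is the usual form of the two-dimensional hierarchical $O(N)$ model,
studied with constant couplings by Gaw\c edzki and Kupiainen \cite{GK}, Ito
\cite{I}, and Pordt and Reisz \cite{PR}. Its interpolation by the heat flow is
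Polchinski's equation \cite{P}, and the passage to Burgers' equation is the
Cole--Hopf transformation. Inverse functions were used to solve the recursion
at $N=\infty$ by Watanabe \cite{Wa}; see also \cite{CM}. Equation \eqref{lam}
below is a zero-dimensional Wetterich equation, whose advection--diffusion
form is discussed in \cite{K}. Convexity properties were propagated along the
heat flow by Ellis, Monroe and Newman \cite{EMN}, and along a hierarchical flow
recently in \cite{ABHZ}. Lemma \ref{sturm} is Sturm's argument on sign
changes, in the form used by Matano \cite{Ma}. Section 8 uses the invariant
cone method of hyperbolic dynamics. The proofs rely only on classical tools:
the asymptotics of Bessel functions, the spectrum of the Mehler operator,
and, in the Appendix, the Brascamp--Lieb inequality.

\section{Reduction to a Parabolic Equation. Plan of the Proof.}

In this section Condition A holds and $\nu$ is as in Theorem \ref{T1}.

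\medskip\noindent
{\bf Tilted measures.} Let $I(\zeta)$ be the mean of $e^{\zeta x_1}$ over the
unit sphere, and put $B=I'/I$ and $J(x)=e^{-x}I(x)$. On $[0,\infty)$ the
function $B$ increases from $0$ to $1$. The standard asymptotics of Bessel
functions \cite[Chapter VII]{W} give
\begin{equation}\label{bessel}
\begin{gathered}
B(x)=1-\frac{r-1}{2x}+O(x^{-2}),\qquad J(x)\sim c\,x^{-(r-1)/2}
\qquad(x\to\infty),\\
|I(\zeta)|\le Ce^{\operatorname{Re}\zeta}(1+|\zeta|)^{-(r-1)/2}
\qquad(\operatorname{Re}\zeta\ge0).
\end{gathered}
\end{equation}
For a rotation invariant measure with Gaussian tails, let $\E^h$ denote the
expectation after reweighting by $e^{hx_1}$, $h\ge0$. Given $|\bx|$, the
mean of $x_1$ is $|\bx|B(h|\bx|)$. Hence
\begin{equation}\label{cov}
\frac d{dh}\E^hf(|\bx|)=\Cov^h\bigl(|\bx|B(h|\bx|),\,f(|\bx|)\bigr).
\end{equation}
This is nonnegative if $f$ is nondecreasing, by Chebyshev's inequality. Also,
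for any symmetric measure with Gaussian tails, in any dimension, we have
$\E^he^{c|\bx|^2}\le\E^0e^{hx_1+c|\bx|^2}\le Ce^{Ch^2}$ for small $c>0$, and so
\begin{equation}\label{mom}
\E^h|\bx|^\alpha\le C_\alpha(1+h)^\alpha\qquad(\alpha>0).
\end{equation}

\noindent
{\bf The recursion.} Put $\tau_n=1/k_{n+1}-1/(2k_n)$ and
$t_n=\sum_{j<n}\tau_j$. By \eqref{k} and Condition A,
\[
3\le k_n/l_n\le3.03,\qquad1\le k_{n+1}/k_n\le1.01,\qquad
0.49\le k_n\tau_n\le0.5,
\]
and these three quantities tend to $3$, $1$ and $1/2$. Thus Dyson's condition
$\sum l_n^{-1}<\infty$ says that $t_\infty=\lim t_n$ is finite.

Let $\nu_n$ be the law of $\bar\sigma_n/\sqrt T$. Define the probability
measure $\mu_n\propto e^{-l_n|\bx|^2/2}\nu_n$, and put
$q_n=e^{k_n|\bx|^2/2}\mu_n$. Let $\mu_n^*$ be the law of the midpoint $\bx$ of
two independent samples $\bx',\bx''$ from $\mu_n$. By \eqref{H}, two blocks of
$2^n$ spins interact through the factor $e^{l_n\bx'\cdot\bx''}$. Since
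$\bx'\cdot\bx''=2|\bx|^2-(|\bx'|^2+|\bx''|^2)/2$ and
$2l_n-l_{n+1}/2=k_n-k_{n+1}/2$, we get
\begin{equation}\label{rec}
\begin{gathered}
\nu_{n+1}\propto e^{2l_n|\bx|^2}\mu_n^*,\qquad
q_{n+1}\propto e^{k_n|\bx|^2}\mu_n^*,\\
\mu_{n+1}\propto e^{(k_n-k_{n+1}/2)|\bx|^2}\mu_n^*.
\end{gathered}
\end{equation}
All these measures integrate $e^{a|\bx|^2}$ for every $a$. Put
\[
F_n(\bh)=\int e^{\bh\cdot\bx}\mu_n(d\bx),\qquad
G_n(\bz)=e^{-k_n|\bz|^2/2}F_n(k_n\bz).
\]
Let $\gamma_\tau$ be the centered Gaussian density with covariance
$\tau{\mathbf I}$. Then $G_n\propto\gamma_{1/k_n}*q_n$, and by \eqref{rec}
$G_n^2\propto\gamma_{1/(2k_n)}*q_{n+1}$. Therefore
\begin{equation}\label{G}
G_{n+1}\propto\gamma_{\tau_n}*G_n^2 .
\end{equation}

\noindent
{\bf The equation.} For $t_n\le t\le t_{n+1}$ put
\[
\frac1{k(t)}=\frac1{2k_n}+t-t_n,\qquad G=\gamma_{t-t_n}*G_n^2,\qquad
m(z,t)=z+\frac{\partial_z\log G}{k(t)} .
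\]
At the time $t_n$ both $k$ and $\partial_z\log G$ double, so $m$ is continuous
on $[0,t_\infty)$. The function $m_n(z)=m(z,t_n)=(\log F_n)'(k_nz)$ is the
magnetization of $\mu_n$ in the field $k_nz$. In general, $m(z,t)$ is the mean
of $x_1$ under the measure proportional to $e^{kzx_1-k|\bx|^2/2}q_{n+1}$. Hence
$m$ is smooth on each $[t_n,t_{n+1}]$ and odd in $z$, and
$m'=\partial_zm>0$. The logarithm of the Laplace transform of this measure is
convex and $o(z^2)$, so $m=o(z)$ as $z\to\infty$, locally uniformly in $t$ and
$T$. The heat equation for $G$, together with $\dot k=-k^2$, gives
\begin{equation}\label{pde}
\partial_tm=\mathcal Dm+k\,(m-z)\,m',\qquad
\mathcal Dm=\frac12\Bigl(m'+(r-1)\frac mz\Bigr)'.
\end{equation}

If $\bar m$ is a supersolution of \eqref{pde}, then $f=m-\bar m$ satisfies
\begin{equation}\label{lin}
\partial_tf\le\mathcal Df+k(m-z)f'+k\bar m'f .
\end{equation}
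The zero order coefficient of $\mathcal D$ is negative. So if $C>k\bar m'$,
then $e^{-Ct}f$ has no positive maximum at a point with $z>0$ after the initial
time. (Time derivatives are taken from the left.) In particular, a nonnegative
supersolution which grows linearly in $z$ stays above $m$ if it starts above
$m$. The simplest examples are the lines
\begin{equation}\label{lines}
\frac z{\ell(t)},\qquad\ell(t)=1+{\rm const}\cdot E(t),\qquad
E(t)=\exp\int_0^tk,\qquad E(t_n)=\frac{2^nk_0}{k_n},
\end{equation}
which solve \eqref{pde} as long as $\ell>0$.

\medskip\noindent
{\bf One step as an average.} Given $\bz$, let $\bY$ have the density
proportional to $\gamma_{\tau_n}(\by-\bz)G_n^2(\by)$. Put $z=|\bz|$, $Y=|\bY|$
and $\bP_nf(z)=\E f(Y)$. Differentiating either factor in \eqref{G} gives
\[
\nabla\log G_{n+1}(\bz)=2\,\E\nabla\log G_n(\bY)=\tau_n^{-1}\E(\bY-\bz).
\]
Put $\psi_n(z)=k_n(z/m_n(z)-1)$, so that $-(\log G_n)'=\psi_nm_n$, and put
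$Z=m_n(Y)B(zY/\tau_n)$. Since $1/k_{n+1}=1/(2k_n)+\tau_n$, the last display
yields
\begin{equation}\label{mart}
m_{n+1}(z)=\E Z,\qquad\psi_{n+1}(z)\,m_{n+1}(z)=2\,\E[\psi_n(Y)Z].
\end{equation}
Finally, let $u_n=-\partial_T\log G_n$. Then
\begin{equation}\label{u}
u_n'=-k_n\partial_Tm_n,\qquad u_{n+1}=2\bP_nu_n+{\rm const}.
\end{equation}
In the original spins,
$F_n(\bh)\propto\int\exp(T^{-1}\mathcal Q(\sigma)
+T^{-1/2}\bh\cdot\bar\sigma_n)\prod\nu(d\sigma(j))$
with a quadratic form $\mathcal Q$. So everything is smooth in $T$, and
\eqref{mom} gives $u_n=O(1+z^2)$ for each $n$, locally uniformly in $T$.

\medskip
The following picture guides the proof. Put
\[
R_n=R_n(T)=\max\{z\ge0:\ m_n(z)\ge z\},\qquad K_n=k_nR_n^2 .
\]
The last term of \eqref{pde} flattens $m$ near the point where $m=z$. If $m$
is nearly equal to a constant $R$ there, then \eqref{pde} reads
$\dot R\approx-(r-1)/(2R)$. So the sphere of radius $R$ shrinks by its mean
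curvature, and the model is ordered if the sphere survives the time $t_\infty$.
Section 4 shows that a sphere disappears in a time of order $R^2$, and
Section 5 shows that $m$ is indeed flat. After that, each step is a small
perturbation of a Gaussian integral as long as $K_n$ is large.

\section{The Auxiliary Theorems.}

Call a temperature {\it high} if $\sup_{z>0}m_n(z)/z<1$ for some $n$. By
\eqref{lines} the same then holds for all larger $n$. The set of high
temperatures is open, since $m_n(z)/z$ is continuous in $(z,T)$ and tends to
$0$ as $z\to\infty$, locally uniformly in $T$.

We shall regard $\la=z/m$ as a function $\la(w,t)$ of $w=m^2$. It is smooth up
to $w=0$, because $m$ is odd and $m'>0$. We have $\la\to\infty$ as
$z\to\infty$, and
\begin{equation}\label{N}
1/m'=\la+2w\la_w .
\end{equation}
The form of the free measure and Condition C enter through the next
proposition, which is proved in the Appendix.

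\begin{proposition}\label{init}
Under the hypotheses of Theorem \ref{T2} there is $T_1>0$ such that:

{\rm(a)} if $T\ge T_1$, then $m_0(z)\le(z+\rho)/2$ for all $z\ge0$, with some
$\rho>0$ satisfying $3\rho^2/(r-1)<t_\infty$;

{\rm(b)} for every $D$ we have $m_0(z)\ge2z$ on $[0,D]$ if $T$ is small enough;

{\rm(c)} if $T\le T_1$, then $\la_w(w,0)>0$ wherever $\la(w,0)=1$;

{\rm(d)} if $T\le T_1$, then $\partial_Tm_1(z)<0$ for all $z>0$.
\end{proposition}

The first theorem requires only the assumptions of Section 2.

\begin{theorem}\label{high}
{\rm(a)} If $m(z,t')\le(z+\rho)/2$ for all $z\ge0$, with $\rho>0$, then
$m(z,t)\le0.98z$ whenever $t'+3\rho^2/(r-1)\le t<t_\infty$.

{\rm(b)} If $m_n(z)\le\theta z$ for all $z\ge0$, with $\theta<1$, then
\eqref{clt} holds, and for every $j$
\[
\frac{2^j}{k_j}\,m_j'(0)\le\frac{\chi(T)}{rT}
\le\frac\theta{1-\theta}\,\frac{2^n}{k_n}.
\]

{\rm(c)} If $t_\infty<\infty$, there is $D$ such that $T$ is not high whenever
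$m_0(z)\ge2z$ on $[0,D]$.
\end{theorem}

\noindent
{\bf Proof of Theorem \ref{T1}.} Since $m_0=o(z)$, the hypothesis of (a) holds
at $t'=0$ with some $\rho$. Since $t_\infty=\infty$, part (b) applies. \qed

\medskip
Except in Section 4, we assume from now on the hypotheses of Theorem \ref{T2}.
In Theorems \ref{grad} and \ref{step}, $T$ ranges over a fixed compact set
$\mathcal T\subset(0,T_1]$, and all estimates are uniform on $\mathcal T$.
Here is the central estimate.

\begin{theorem}\label{grad}
For every $\Lambda>1$ there are $c>0$ and $n_0$ such that, for $n\ge n_0$,
\[
\la_w(w,t_n)\ge c\,k_n\qquad\text{wherever}\quad
\Lambda^{-1}\le\la(w,t_n)\le\Lambda .
\]
\end{theorem}

Take $\Lambda=2$ and $n\ge n_0$. If $R_n>0$, then $R_n$ is the only positive
root of $m_n(z)=z$. This root is simple, hence smooth in $T$, and
$m_n'(0)>1$. Whether or not $R_n>0$, we have $\la\ge2$ for
$w\ge R_n^2+C/k_n$. Therefore
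\begin{equation}\label{aff}
m_n(z)\le z/2+\sqrt{(K_n+C)/k_n}\qquad(z\ge0).
\end{equation}

\noindent
{\bf The critical temperature.} By Proposition \ref{init}(d), \eqref{u} and
\eqref{cov}, we have $u_n'(z)>0$ for $z>0$, $n\ge1$ and $T\le T_1$. So
{\it $m_n$ and $R_n$ are nonincreasing in $T$} on $(0,T_1]$. By Proposition
\ref{init}(a,b) and Theorem \ref{high}(a,c), all $T\ge T_1$ are high and small
$T$ are not. Hence the high temperatures form an interval $(T_c,\infty)$ with
$0<T_c<T_1$.

If $T\le T_c$, then \eqref{aff} and Theorem \ref{high}(a) force
$k_n(t_\infty-t_n)\le12(K_n+C)$. The left side tends to infinity, because
$k_n\tau_{n+j}\to1/2$ for each $j$. Thus
\begin{equation}\label{Kinf}
K_n(T)\to\infty\qquad\text{for }T\le T_c .
\end{equation}

\noindent
{\bf The low temperature region.} We say that a statement holds {\it in the low
temperature region} if it holds for $T\in\mathcal T$ whenever $n$ and $K_n(T)$
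are both large enough. Limits and $o(1)$ then refer to
$\min(n,K_n)\to\infty$. Temperatures above $T_c$ are allowed here. We write
$h_n=k_nR_n$.

\begin{theorem}\label{step}
In the low temperature region,
$R_{n+1}^2=R_n^2-\dfrac{r-1+o(1)}{2k_n}$.
\end{theorem}

Together with \eqref{Kinf}, this shows that $R_\infty=\lim R_n$ exists for
$T\le T_c$, and
\begin{equation}\label{tail}
R_n^2-R_\infty^2\sim\frac{r-1}6\sum_{j\ge n}l_j^{-1}.
\end{equation}

\begin{theorem}\label{local}
Fix $T\le T_c$. Let $\hat p_n(x)$ be the probability density on $x\ge-K_n$
proportional to $\bar p_{n+1}(\sqrt T(R_n+x/h_n),T)$. Then $\hat p_n$ converges
locally uniformly, with two derivatives, to the density proportional to
$e^{-2x/3}g(x-\frac{r-1}4)$. For every $\theta<2/3$ and all large $n$,
\[
|\hat p_n^{(j)}(x)|\le C_\theta e^{-\theta|x|},\qquad x\ge-K_n,\quad j=0,1,2 .
\]
Moreover, $M_{n+1}(T)=R_n+O(1/h_n)$.
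\end{theorem}

\begin{theorem}\label{der}
There are numbers $n_1$, $K_*>0$ and an open interval $U\ni T_c$ such that
$K_n(T_c)>K_*$ for all $n\ge n_1$, and
\[
-\frac{dR_n^2}{dT}\asymp1\qquad\text{if }T\in U,\ n>n_1,\text{ and }
K_j(T)\ge K_*\text{ for }n_1\le j<n .
\]
\end{theorem}

\section{Estimates by Explicit Barriers. The proof of Theorem 3.2.}

(a) Put $\beta=(r-1)/\rho^2$ and $y=(1-\beta(t-t')/3)^{1/2}$ for
$t'\le t\le t'+3/\beta$. Let $\theta(t)$ solve
$\dot\theta=(1-\theta)(\beta-k\theta)$ with $\theta(t')=1/2$. Then $\theta>0$
and $1-\theta\ge\frac12e^{-\beta(t-t')}\ge\frac12e^{-3}>0.02$. The affine
function $\bar m=\theta z+(1-\theta)\rho y^3$ satisfies
\[
\partial_t\bar m-\mathcal D\bar m-k(\bar m-z)\bar m'
=(1-\theta)\beta\Bigl[z+\frac{(\rho y)^3}{2z^2}-\frac{\rho y}2-\rho y^3\Bigr].
\]
The right side is nonnegative, because $y\le1$ and
$z+(\rho y)^3/(2z^2)\ge\frac32\rho y$ by the inequality of the arithmetic and
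geometric means. So $m\le\bar m$. At $t=t'+3/\beta$ we have $y=0$, and hence
$m\le0.98z$. By \eqref{lines} this bound persists.

\smallskip
(b) Put $D=\frac\theta{1-\theta}2^n/k_n$. Comparison with \eqref{lines} gives
$m_j(z)\le D2^{-j}k_jz$ for $j\ge n$. Let $\tilde\mu_j$ be the law of
$\by=2^{j/2}\bx$ under $\mu_j$. Integrating the last bound, we obtain
\begin{equation}\label{subg}
\int e^{\bh\cdot\by}\tilde\mu_j(d\by)\le e^{D|\bh|^2/2},\qquad j\ge n .
\end{equation}
By \eqref{rec}, $\tilde\mu_{j+1}$ is the law of $(\by'+\by'')/\sqrt2$, for
independent samples from $\tilde\mu_j$, reweighted by $e^{\epsilon_j|\by|^2}$
with $0<\epsilon_j\to0$. Such a reweighting increases the variance. So the
variances $s_j^2=2^jm_j'(0)/k_j$ of $y_1$ increase to a limit $s^2\in(0,D]$.

Let $\phi_j$ be the characteristic function of $\tilde\mu_j$. By \eqref{subg},
$\phi_{j+1}(\bo)=\phi_j(\bo/\sqrt2)^2+o(1)$, and
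$\phi_j(\bo)=1-s_j^2|\bo|^2/2+O(|\bo|^4)$ uniformly in $j$. Hence
$\phi_{j+i}(\bo)=\phi_j(2^{-i/2}\bo)^{2^i}+o(1)$ for fixed $i$. Letting first
$j$ and then $i$ tend to infinity, we find
$\tilde\mu_j\Rightarrow N(0,s^2{\mathbf I})$. The law of
$2^{j/2}\bar\sigma_j/\sqrt T$ is $\tilde\mu_j$ reweighted by
$\exp(2^{-j-1}l_j|\by|^2)$. By \eqref{subg} it has the same limit, and its
second moments converge. This proves \eqref{clt} with $\chi=rTs^2$, and also
the two bounds.

\smallskip
(c) Put $a(t)=2\exp(-(r+2)t/(2D^2))$, and take $D$ so large that $a\ge3/2$ on
$[0,t_\infty)$. On $[0,D]$ consider $\underline m=a(t)(z-z^3/(3D^2))$. We have
$\underline m\ge\frac23az\ge z$ and $\underline m'\ge0$, and
\[
\mathcal D\underline m=-\frac{(r+2)az}{3D^2}
\ge-\frac{r+2}{2D^2}\,\underline m=\partial_t\underline m .
\]
So $\underline m$ is a subsolution. It lies below $m$ at $t=0$ and at $z=0$.
The difference $m-\underline m$ cannot have a minimum at $z=D$, where its
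derivative is $m'>0$. Thus $m\ge\underline m\ge z$ on $[0,D]$ for all $t$, and
$T$ is not high. \qed

\section{The Gradient Estimate. The proof of Theorem 3.3.}

Write $v=\la_w$. By Proposition \ref{init}(c) and compactness, there is
$\delta\in(0,1)$ such that $v(w,0)\ge\delta$ wherever $|\la(w,0)-1|\le\delta$,
for all $T\in\mathcal T$.

\begin{lemma}\label{sturm}
We have $v(w,t)\ge0$ wherever $|\la(w,t)-1|<\delta E(t)$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $0<z_1<z_2$ and a line \eqref{lines} with
$|\ell(0)-1|<\delta$ such that $f=m-z/\ell$ satisfies $f(z_1,t)<0<f(z_2,t)$.
The function $f$ satisfies \eqref{lin} with equality and vanishes at $z=0$. By
the maximum principle, every bounded component of $\{f\ne0\}$ in
$(0,\infty)\times[0,t]$ reaches time $0$.

The set $\{f>0\}$ is bounded, so it contains a path from $(z_2,t)$ to some
point $(z_2',0)$. The component of $(z_1,t)$ lies to the left of this path.
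Hence it is bounded, and it contains a point $(z_1',0)$ with $z_1'<z_2'$. So at
time $0$ the function $\la$ crosses the level $\ell(0)$ downwards, contrary to
the choice of $\delta$.
\end{proof}

For the inverse function $z(m,t)$, equation \eqref{pde} becomes
$\partial_tz=k(z-m)-\frac12\partial_m(m'+(r-1)/\la)$. Put $N=\la+2wv$, which is
positive by \eqref{N}. Dividing by $m$, and then differentiating in $w$, we get
\begin{align}
\partial_t\la&=k(\la-1)+\frac{3v+2wv_w}{N^2}+\frac{(r-1)v}{\la^2},
\label{lam}\\
\partial_tv&=kv+\frac{5v_w+2wv_{ww}}{N^2}-\frac{2(3v+2wv_w)^2}{N^3}
+(r-1)\Bigl(\frac{v_w}{\la^2}-\frac{2v^2}{\la^3}\Bigr).\label{v}
\end{align}

We bound $v$ from below by a function of $\la$ and $t$. Let
$\zeta(x)=(\log^2(2\Lambda)-\log^2x)^2$ on $[1/(2\Lambda),2\Lambda]$. This
function vanishes only at the endpoints, and it satisfies $(x-1)\zeta'\le0$ and
$\zeta'^2\le C\zeta$. Put
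\[
\beta(\la,t)=\epsilon(t)\,\zeta\Bigl(1+\frac{\la-1}{\varrho(t)}\Bigr),\qquad
\varrho(t)=\min\Bigl(1,\frac{\delta E(t)}{2\Lambda}\Bigr),
\]
with $\epsilon(t)>0$ to be chosen. Let $\Omega$ be the set of $(w,t)$ for which
the argument of $\zeta$ lies in $[1/(2\Lambda),2\Lambda]$. Its intersection
with $\{t\le t'\}$ is compact for every $t'<t_\infty$. By Lemma \ref{sturm},
$v\ge0$ on $\Omega$.

Let $f=v-\beta(\la,t)$, and let primes on $\beta$ denote derivatives in $\la$.
Substitute $v=f+\beta$, $v_w=f_w+\beta'v$ and
$v_{ww}=f_{ww}+\beta''v^2+\beta'v_w$ into \eqref{lam} and \eqref{v}. The mean
value theorem in $(f,f_w)$ gives
\begin{equation}\label{f}
\partial_tf=\frac{2w}{N^2}f_{ww}+a_1f_w+a_0f+S\qquad\text{on }\Omega .
\end{equation}
Here $a_0$ and $a_1$ are bounded on compact sets, and $a_1=(r+4)/\la^2>0$ at
$w=0$. The term $S$ is what remains when $f=f_w=f_{ww}=0$. With
$N_0=\la+2w\beta$, it equals
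\[
\begin{aligned}
S={}&k\beta-\partial_t\beta-k(\la-1)\beta'\\
&+\frac{2\beta\beta'+2w\beta^2\beta''}{N_0^2}
-\frac{2(3\beta+2w\beta\beta')^2}{N_0^3}-\frac{2(r-1)\beta^2}{\la^3}.
\end{aligned}
\]
The first line is
$(k-\dot\epsilon/\epsilon)\beta-(k-\dot\varrho/\varrho)(\la-1)\beta'$, which is
at least $(k-\dot\epsilon/\epsilon)\beta$. We have $N_0\ge\la\ge1/(2\Lambda)$,
$2w\beta\le N_0$ and $\varrho\ge\varrho(0)$. So the second line is at most
\[
C(\beta^2+\beta|\beta'|+\beta|\beta''|+\beta'^2)\le C_0\epsilon\beta
\]
in absolute value, where $C_0$ depends only on $r$, $\Lambda$ and $\delta$.
Hence $S\ge0$ if we take $\dot\epsilon=k\epsilon-C_0\epsilon^2$.

Choose $\epsilon(0)=\delta/\max\zeta$. Then $f\ge0$ at $t=0$. Also $f=v\ge0$ at
the points of $\Omega$ where $\beta=0$. At any other point, including those
with $w=0$, equation \eqref{f} excludes a negative minimum of $e^{-Ct}f$ over
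$\Omega\cap\{t\le t'\}$, if $C$ is large. Thus $v\ge\beta$ on $\Omega$.

Finally, $\frac d{dt}\epsilon^{-1}=C_0-k\epsilon^{-1}$. Therefore
\[
\frac{k_{n+1}}{\epsilon(t_{n+1})}\le
\frac{k_{n+1}^2}{2k_n^2}\,\frac{k_n}{\epsilon(t_n)}+C_0k_{n+1}\tau_n
\le0.52\,\frac{k_n}{\epsilon(t_n)}+C_0 ,
\]
and so $\epsilon(t_n)\ge ck_n$. For large $n$ we have $\varrho(t_n)=1$, and
$\zeta$ has a positive minimum on $[1/\Lambda,\Lambda]$. Theorem \ref{grad} is
proved. \qed

\section{One Step in the Low Temperature Region. The proof of Theorem 3.4.}

All statements of this section hold in the low temperature region. In
Sections 6--8 we often drop the index $n$ from $k_n,\tau_n,R_n,K_n$. Put
\[
\Phi_n(s)=\log\frac{F_n(sh_n)}{F_n(h_n)}-K(s-1),\qquad s\ge0 .
\]
Then $\Phi_n(1)=\Phi_n'(1)=0$ and $\Phi_n''(s)=Km_n'(sR)>0$. Also
\begin{equation}\label{Phi}
\frac{m_n(sR)}R=1+\frac{\Phi_n'(s)}K,\qquad
G_n(y)\propto e^{-k(y-R)^2/2+\Phi_n(y/R)}.
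\end{equation}

\begin{lemma}\label{flat}
The functions $\Phi_n$ are bounded in $C^3$ on compact subsets of $(0,\infty)$,
and $0\le\Phi_n(s)\le o(K)(1+s^2)$ uniformly in $s\ge0$. Moreover,
$m_n'(0)\to\infty$.
\end{lemma}

\begin{proof}
Fix a large $\Lambda$. By Theorem \ref{grad}, the set of $w$ where
$1/\Lambda\le\la\le\Lambda$ is an interval of length $O(1/k)$ containing $R^2$.
To its left $\la<1/\Lambda$, and to its right $\la>\Lambda$. For large $K$ it
does not contain $0$, so $m_n'(0)>\Lambda$.

On this interval $m_n=R(1+O(1/K))$, and $m_n'=O(1/K)$ by \eqref{N}. The
corresponding values of $z/R=\la m_n/R$ cover $[2/\Lambda,\Lambda/2]$, so
$\Phi_n''$ is bounded there. We also have $|\Phi_n'|\le K$ on $[0,1]$, and
$\Phi_n'(s)\le3Ks/\Lambda$ for $s\ge\Lambda/2$. Hence
$\Phi_n(s)\le C_\Lambda+2K(1+s^2)/\Lambda$ for all $s\ge0$.

Since $\Lambda$ is arbitrary, only the bound on $\Phi_n'''$ remains. The
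function $\Phi_n(s+\cdot)-\Phi_n(s)$ is a cumulant generating function, and it
is bounded on a fixed neighborhood of $0$. So its third cumulant is bounded.
\end{proof}

Put $\hat z=R+\frac{k_{n+1}}{2k_n}(z-R)$ and
$\varsigma^2=\frac{k_{n+1}}{2k_n}\tau$. Then $\hat z\ge0.49R$ and
$k\varsigma^2\to1/4$.

\begin{lemma}\label{kernel}
{\rm(a)} For all $z\ge0$, the density of $Y$ at $y$ is at most
\[
C\varsigma^{-1}\exp\Bigl(-\frac{(y-\hat z)^2}{2\varsigma^2}
+o(1)\,k(y-R)^2\Bigr).
\]
{\rm(b)} For $z/R$ in a compact subset of $(0,\infty)$, the density of
$(Y-\hat z)/\varsigma$ at $x$ differs from the standard normal density by
$O(K^{-1/2})e^{-x^2/4}$.
\end{lemma}

\begin{proof}
Pass to polar coordinates, use \eqref{Phi}, and complete the square. The
density of $Y$ is proportional to $e^{-(y-\hat z)^2/2\varsigma^2}A(y)$, where
$A=0$ for $y<0$ and
\[
A(y)=e^{2\Phi_n(y/R)}\,\frac{J(zy/\tau)}{J(zR/\tau)}
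\Bigl(\frac yR\Bigr)^{r-1}\qquad(y\ge0).
\]
Since $J(x)\asymp(1+x)^{-(r-1)/2}$, Lemma \ref{flat} gives, for $y\ge0$,
\[
c\min(1,y/R)^{r-1}\le A(y)\le Ce^{2\Phi_n(y/R)}\max(1,y/R)^{r-1}
\le Ce^{o(1)k(y-R)^2}.
\]
The normalizing integral is therefore at least $c\varsigma$, and (a) follows.

For (b), let $y=\hat z+\varsigma x$. If $|y-\hat z|\le\hat z/2$, then
$(\log A)'=O(1/R)$, by Lemma \ref{flat} and because $xJ'(x)/J(x)=x(B(x)-1)$ is
bounded. Otherwise $|x|\ge c\sqrt K$ and $A(y)\le Ce^{x^2/8}$. In both cases
$A(y)/A(\hat z)=1+O(K^{-1/2})e^{x^2/4}$, and (b) follows.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{step}.} Let $z=sR$ with $s$ in a compact subset of
$(0,\infty)$. By Lemma \ref{kernel}(b), the event $|Y-\hat z|>\hat z/2$
contributes $O(e^{-cK})$ to the expectation of any function bounded by a
polynomial in $K$ and $Y/R$. Off this event, \eqref{Phi} and \eqref{bessel}
give
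\begin{equation}\label{Z}
\frac ZR=1+\frac{Q_n(s,Y/R)}K+O(K^{-2}),\qquad
Q_n(s,s')=\Phi_n'(s')-\frac{(r-1)k\tau}{2ss'} .
\end{equation}
The functions $Q_n$ are locally bounded in $C^2$. So \eqref{mart} yields
\begin{equation}\label{onestep}
K\Bigl(\frac{m_{n+1}(sR)}R-1\Bigr)
=\Phi_n'\Bigl(\frac{1+s}2\Bigr)-\frac{r-1}{2s(1+s)}+o(1).
\end{equation}
Hence the equation $m_{n+1}(z)=z$ has a root $R(1+O(1/K))$. By uniqueness this
root is $R_{n+1}$. Inserting it in \eqref{onestep} gives
$K(R_{n+1}/R-1)=-\frac{r-1}4+o(1)$, which is the assertion. \qed

\begin{lemma}\label{limit}
For fixed $T\le T_c$ and $s>0$,
\[
\Phi_n(s)\to\Phi(s)=\tfrac{r-1}2(s-1-\log s)+\log\hat g(s-1).
\]
\end{lemma}

\begin{proof}
By \eqref{onestep} and the formula for $R_{n+1}$, locally uniformly in $s$,
\[
\Phi_{n+1}'(s)=\Phi_n'\Bigl(\frac{1+s}2\Bigr)+\frac{r-1}4
-\frac{r-1}{2s(1+s)}+o(1).
\]
By \eqref{g}, $\Phi'$ satisfies the same relation with no error term. Thus
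\[
(\Phi_{n+j}'-\Phi')(s)=(\Phi_n'-\Phi')(1+2^{-j}(s-1))+o(1)
\]
for fixed $j$. The right side is $O(2^{-j})+o(1)$, since $\Phi_n'$ and $\Phi'$
vanish at $1$ and have locally bounded derivatives. Let $n\to\infty$, then
$j\to\infty$, and integrate.
\end{proof}

\section{Estimates of the Densities. The proof of Theorem 3.5.}

Fix $T\le T_c$, so that $K_n\to\infty$. We recover the densities from the
characteristic functions
$\varphi_n(\bo,\bh)=F_n(\bh+i\bo)/F_n(\bh)$ of the tilted measures.

Let $h=|\bh|$, and let $\bo_\perp$ be the part of $\bo$ orthogonal to $\bh$.
Define $\zeta$ by $\zeta^2=h^2-|\bo|^2+2i\bh\cdot\bo$ and
$a=\operatorname{Re}\zeta\ge0$. Rotation invariance and analytic continuation
give the first of the following identities, and elimination of
$\operatorname{Im}\zeta$ gives the second:
\begin{equation}\label{zeta}
F_n(\bh+i\bo)=\int I(\zeta|\bx|)\,\mu_n(d\bx),\qquad
(h^2-a^2)(a^2+|\bo|^2)=h^2|\bo_\perp|^2 .
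\end{equation}
In particular $a\le h$ and $|\varphi_n|\le F_n(a)/F_n(h)$.

\begin{lemma}\label{decay}
Put $X=(h+h_n)/|\bo|$. For every $\alpha>0$ we have
$|\varphi_n(\bo,\bh)|\le C_\alpha X^\alpha$ for all $\bo$, $\bh$ and all large
$n$.
\end{lemma}

\begin{proof}
If $|\bo|\ge2h$, then $|\zeta|\ge|\bo|/2$, and \eqref{bessel} gives
\[
|I(\zeta\rho)|\le CI(a\rho)\min\bigl(1,(h+1/\rho)/|\bo|\bigr)^{1/2}.
\]
The last factor is nonincreasing in $\rho$. So by \eqref{zeta} and \eqref{cov},
\begin{equation}\label{half}
|\varphi_n(\bo,\bh)|\le
C\int\min\Bigl(1,\frac{h+1/|\bx|}{|\bo|}\Bigr)^{1/2}\mu_n(d\bx).
\end{equation}
For $|\bo|<2h$ this bound is trivial. By \eqref{rec}, Jensen's inequality and
Lemma \ref{flat},
\[
\mu_{n+1}(|\bx|^2\le1/k_n)\le
e\Big/\!\int e^{0.49k_n|\bx|^2}\mu_n^*(d\bx)\le e^{1-0.49\,m_n'(0)}\to0 .
\]
Since $\sqrt{k_n}\le h_n$ for large $n$, we conclude that
\begin{equation}\label{small}
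|\varphi_n|\le CX^{1/2}+o(1)\qquad\text{uniformly in }\bo,\bh .
\end{equation}

By \eqref{rec}, $F_{n+1}(\bh)\propto\E F_n((\bh+{\mathbf W})/2)^2$ for complex
$\bh$, where ${\mathbf W}$ is centered Gaussian with covariance
$(2k_n-k_{n+1}){\mathbf I}$. The substitution
$k_{n+1}\bz+{\mathbf W}=2k_n\bY$ turns this into
\begin{equation}\label{square}
\varphi_{n+1}(\bo,k_{n+1}\bz)=\E\,\varphi_n(\bo/2,k_n\bY)^2 .
\end{equation}
Since $\int|\bx|^{-1/2}\mu_0(d\bx)<\infty$, inequality \eqref{half} gives the
case $n=0$ of the bound
$|\varphi_n|\le C_n((1+h)/|\bo|)^{2^{n-1}}$. The general case follows from
\eqref{square} and \eqref{mom}. So $H_n=\sup|\varphi_n|X^{-\alpha}$ is finite
for large $n$.

Fix $\epsilon>0$ and let $n$ be large. By \eqref{small}, either
$|\varphi_n|\le\epsilon$ or $X\ge c_\epsilon$. Hence
$|\varphi_n|^2\le(\epsilon H_n+c_\epsilon^{-\alpha})X^\alpha$. Lemma
\ref{kernel}(a) gives $\E(Y+R_n)^\alpha\le C(z+R_{n+1})^\alpha$. So
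\eqref{square} yields $H_{n+1}\le C(\epsilon H_n+c_\epsilon^{-\alpha})$, with
$C$ independent of $\epsilon$ and $n$. The choice $\epsilon=1/(2C)$ shows that
$H_n$ is bounded.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{local}.} For large $n$ the measure $\mu_n^*$ has a
$C^3$ density, by Lemma \ref{decay}. For $x\ge-K$ put
\[
f_n(x)=e^{2K}F_n(h_n)^{-2}h_n^{-1}k^{-(r-1)/2}\,\mu_n^*(R+x/h_n).
\]
Let $\bh=sh_n\be_1$ with $s>0$. The measure $\mu_n^*$ tilted by
$e^{2\bh\cdot\bx}$ has the characteristic function $\varphi_n(\bo/2,\bh)^2$.
Write $\bo=(h_n\xi,\sqrt k\,\bet)$ with $\xi\in\R$ and $\bet\in\R^{r-1}$.
Fourier inversion gives
\begin{equation}\label{inv}
f_n(x)=c_r\,e^{2\Phi_n(s)-2sx}
\int e^{-2i\xi(K+x)}\varphi_n(\bo,\bh)^2\,d\xi\,d\bet .
\end{equation}

{\it Bounds.} Fix $s$, and put $D=1+|\xi|+|\bet|/\sqrt K$. Lemma \ref{decay}
gives $|\varphi_n|\le CD^{-\alpha}$. By \eqref{zeta}, $a\le h-d$ with
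$d=h|\bo_\perp|^2/(2h^2+2|\bo|^2)\le h/2$. By Lemma \ref{flat},
$(\log F_n)'\ge R/2$ on $[h/2,h]$ for large $n$. Hence also
$|\varphi_n|\le e^{-Rd/2}\le e^{-c|\bet|^2/D^2}$. The product of the two
bounds gives
\[
|\varphi_n|^2\le CD^{-\alpha}(1+|\bet|/D)^{-\alpha}
\le C(1+|\xi|+|\bet|)^{-\alpha}.
\]
Take $\alpha>r+3$ and differentiate \eqref{inv}. For every $s>0$ and large
$n$,
\begin{equation}\label{fb}
|f_n^{(j)}(x)|\le C_se^{-2sx},\qquad x\ge-K,\quad j\le3 .
\end{equation}
For $x\ge K$ we also use the differentiated formula \eqref{inv} with $s=4x/K$.
By Lemma \ref{decay} the integral is then bounded by a power of $x$, and
$\Phi_n(s)=o(x^2/K)$ by Lemma \ref{flat}. Thus
$|f_n^{(j)}(x)|\le Ce^{-7x^2/K}$ for $x\ge K$. Put $S=x+x^2/(2K)$. Using
\eqref{fb} with $s=3$ on $[0,K]$, we obtain
\begin{equation}\label{right}
|f_n^{(j)}(x)|\le Ce^{-4S},\qquad x\ge0,\quad j\le3 .
\end{equation}

{\it The limit.} By \eqref{fb} the sequence $f_n$ is precompact in
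$C^2_{\rm loc}(\R)$. Let $f$ be a limit point. In polar coordinates, the
identity $F_n(h)^2=\int I(2h|\bx|)\mu_n^*(d\bx)$ reads
\[
e^{2\Phi_n(s)}=c\int_{-K}^\infty e^{2sx}f_n(x)\,K^{(r-1)/2}
J(2s(K+x))\,(1+x/K)^{r-1}\,dx .
\]
By \eqref{bessel} and \eqref{fb} we may pass to the limit under the integral.
Lemma \ref{limit} and \eqref{g} then give, for all $s>0$,
\[
\int e^{2sx}f(x)\,dx=c'\,s^{(r-1)/2}e^{2\Phi(s)}
=c'\,e^{(r-1)(s-1)/2}\,\hat g(2s-2),
\]
where $c'>0$ depends only on $r$. Hence
$f(x)=c'e^{-2x}g(x-\frac{r-1}4)$, and the whole sequence converges to $f$.

By \eqref{rec}, $\hat p_n\propto e^{4l_nS/k_n}f_n$, and $4l_n/k_n\to4/3$. For
$x\ge0$ the required bounds on this product follow from \eqref{right}. For
$-K\le x\le0$ we have $S\le x/2$, and they follow from \eqref{fb} with small
$s$. The normalizing integrals therefore converge, and so does $\hat p_n$.
Finally, $h_n(M_{n+1}-R_n)$ is the mean of the density proportional to
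$e^{2S}f_n$, and the same estimates show that it is bounded. \qed

\section{Dependence on the Temperature. The proof of Theorems 3.6 and 1.2.}

We study the linear recursion \eqref{u} in the low temperature region, with
$\mathcal T$ a neighborhood of $T_c$. A function of $z$ which belongs to step
$n$, such as $u_n$ or $\psi_n$, will be viewed as a function of $\xi\in\R$
through $z=\max(0,R_n+\xi/\sqrt{k_n})$. In these variables
$\bP_nf(\xi)=\E f(\eta)$, where $\eta=\sqrt{k_n}(Y-R_n)$ and $\xi$ is the
variable of step $n+1$.

Let $\gamma$ be the normal density on $\R$ with variance $1/3$. Let
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the Hilbert space
$L^2(\gamma)$ {\it modulo constants}. Let $\bP f(\xi)=\E f((\xi+W)/2)$, with
$W$ standard normal. This is a Mehler operator: the Hermite polynomials of
$\gamma$ are its eigenfunctions, with eigenvalues $2^{-j}$. So $2\bP$ fixes
$\xi$, preserves the orthogonal complement of $\xi$, and has norm $1/2$ there.

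\begin{lemma}\label{mehler}
We have $\|\bP_n-\bP\|\to0$. Moreover, $(\bP_nf)'(\xi)-(\bP f)'(\xi)\to0$,
uniformly for $\|f\|\le1$ and bounded $\xi$.
\end{lemma}

\begin{proof}
Put $\hat\xi=\sqrt k(\hat z-R)$. By Theorem \ref{step},
$|\hat\xi|\le(\frac12+o(1))|\xi|+o(1)$, and $\hat\xi\to\xi/2$ locally
uniformly. By Lemma \ref{kernel}, the kernel $P_n(\xi,\eta)$ converges locally
uniformly to that of $\bP$, and it is at most
$C\exp(-(2+o(1))(\eta-\hat\xi)^2+o(1)\eta^2)$. A Gaussian integration gives
\begin{equation}\label{row}
\int\frac{P_n(\xi,\eta)^2}{\gamma(\eta)}\,d\eta
\le Ce^{(12/5+o(1))\hat\xi^2}\le Ce^{\xi^2}.
\end{equation}
Since $e^{\xi^2}\gamma(\xi)$ is integrable, dominated convergence, first in
$\eta$ and then in $\xi$, shows that $\bP_n\to\bP$ in the Hilbert--Schmidt
norm. For bounded $\xi$, formula \eqref{cov} and the bound $1-B(x)\le C/x$ give
\[
(\bP_nf)'(\xi)=(2+o(1))\Cov\bigl(\eta+O(K^{-1/2}),f(\eta)\bigr).
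\]
For $\bP$ the same formula holds without error terms. The same domination in
$\eta$ proves the second claim.
\end{proof}

Next we show that $\psi_n$ almost solves \eqref{u}. Put $D_n=\sqrt{k_n}/R_n$,
so that $D_{n+1}/D_n\to1$ and $\psi_n/D_n=\sqrt K(z/m_n-1)$.

\begin{lemma}\label{eigen}
We have $\|\psi_n/D_n-\xi\|\to0$ and
$\|2\bP_n\psi_n-\psi_{n+1}\|\le CD_nK_n^{-2}$.
\end{lemma}

\begin{proof}
The value $m_n(z)$ lies between $z$ and $R$, so $|\psi_n/D_n|\le|\xi|$. By
Lemma \ref{flat}, $\psi_n/D_n=\xi(1+O(1/K))$ for $z/R$ in compact subsets of
$(0,\infty)$. This gives the first claim.

For the second, \eqref{mart} gives the exact identity
\begin{equation}\label{exact}
\frac{\psi_{n+1}-2\bP_n\psi_n}{D_n}
=\frac{2R}{m_{n+1}(z)}\Cov\Bigl(\frac{\psi_n(Y)}{D_n},\frac ZR\Bigr).
\end{equation}
Let $z=sR$ with $|s-1|\le1/2$. Then $R/m_{n+1}=1+O(1/K)$ by \eqref{onestep},
and $|s-1|\le C(1+|\xi|)/\sqrt K$. Outside the negligible event of Section 6,
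\eqref{Z} and Taylor's formula give
\[
\frac ZR=1+\frac{Q_n(s,1)}K+\frac{c_n\eta}{K^{3/2}}
+O\Bigl(\frac{1+\xi^2+\eta^2}{K^2}\Bigr),\qquad
\frac{\psi_n(Y)}{D_n}=\eta+O\Bigl(\frac{|\eta|}K\Bigr),
\]
where $c_n=\partial_{s'}Q_n(1,1)$ is bounded. By Lemma \ref{kernel}(b),
$\Var\eta=k\varsigma^2+O(K^{-1/2})$. So \eqref{exact} equals
\[
2c_nk\varsigma^2K^{-3/2}+O(K^{-2})(1+|\xi|)^3 .
\]
The first term does not depend on $\xi$, so it does not contribute to the norm.

If $|s-1|>1/2$, then $|\xi|\ge c\sqrt K$, and the left side of \eqref{exact} is
$O(e^{\xi^2/2})$ by \eqref{row}. This region contributes $O(e^{-cK})$ to the
norm.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{der}.} Write $u_n=a_n\psi_n+e_n$ with
$\langle e_n,\xi\rangle=0$. Since $u_n$ is increasing, $a_n>0$. Put
$\theta_n=\|e_n\|/(a_nD_n)$. By \eqref{u},
\[
u_{n+1}=a_n\psi_{n+1}+2\bP e_n
+\bigl[a_n(2\bP_n\psi_n-\psi_{n+1})+2(\bP_n-\bP)e_n\bigr].
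\]
By the two lemmas, the bracket has norm at most
$Ca_nD_nK_n^{-2}+o(1)\|e_n\|$. Hence
\begin{equation}\label{cone}
\begin{aligned}
|a_{n+1}/a_n-1|&\le C(K_n^{-2}+\theta_n),\\
\|e_{n+1}\|&\le0.6\|e_n\|+Ca_nD_nK_n^{-2}.
\end{aligned}
\end{equation}
Differentiate the equation $m_{n+1}(R_{n+1})=R_{n+1}$ in $T$. Since
$m_{n+1}'(R_{n+1})\to0$, formula \eqref{u} and Lemma \ref{mehler} give
\begin{equation}\label{dR}
-\frac{dR_{n+1}^2}{dT}=\frac{2+o(1)}{D_{n+1}}\,(2\bP_nu_n)'(0)
=2a_n\bigl(1+o(1)+O(\theta_n)\bigr).
\end{equation}
Fix a small $\theta_*>0$, and then large $n_*$ and $K_*$. If $n\ge n_*$,
$K_n\ge K_*$ and $\theta_n\le\theta_*$, then the right side of \eqref{dR} lies
between $a_n$ and $3a_n$, and \eqref{cone} gives
\begin{equation}\label{theta}
|a_{n+1}/a_n-1|\le0.01,\qquad
\theta_{n+1}\le0.7\theta_n+CK_n^{-2}\le\theta_* .
\end{equation}

We claim that $\theta_n(T_c)<\theta_*$ for infinitely many $n$. Otherwise
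$a_nD_n\le\|e_n\|/\theta_*$ for large $n$, and \eqref{cone} and \eqref{Kinf}
give $\|u_n\|=O(0.7^n)$. To see that this is impossible, let
$\phi(\xi)=\max(-2,\min(\xi,2))$, and let $\delta_n>0$ be the minimum of
$du_n/d\xi$ on $[-2,2]$. The function $u_n-\delta_n\phi$ is nondecreasing, and
by \eqref{cov} so is its image under $\bP_n$. On $[-2,2]$ we have
$(2\bP\phi)'\ge{\rm Prob}(|W|\le2)>0.95$. So
$\delta_{n+1}\ge0.9\delta_n$ for large $n$, by Lemma \ref{mehler}. Then
$\langle u_n,\xi\rangle\ge\delta_n\langle\phi,\xi\rangle\ge c\,0.9^n$, a
contradiction.

Choose $n_1\ge n_*$ such that $\theta_{n_1}(T_c)<\theta_*$ and $K_n(T_c)>K_*$
for all $n\ge n_1$. By continuity, $\theta_{n_1}<\theta_*$ and
$a_{n_1}\asymp1$ on an interval $U\ni T_c$. Let $T$ and $n$ be as in the
theorem. By Theorem \ref{step},
\[
K_j\ge k_j(R_j^2-R_n^2)\ge c\,l_j\sum_{i=j}^{n-1}l_i^{-1},\qquad n_1\le j<n .
\]
So Condition B bounds $\sum_{j=n_1}^{n-1}K_j^{-2}$ by a constant. By
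\eqref{theta} the same is true of $\sum_{j=n_1}^{n-1}\theta_j$. Hence
$a_{n-1}\asymp1$ by \eqref{cone}, and \eqref{dR} completes the proof. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{T2}.} {\it Part} (1). Relation \eqref{clt} holds for
$T>T_c$ by Theorem \ref{high}(b). For such $T$ we have $R_n=0$ eventually. Let
$\bar n=\bar n(T)$ be the first $n\ge n_1$ with $K_n(T)<K_*$. By continuity,
$\bar n\to\infty$ as $T\downarrow T_c$. Since the $K_j$ are monotone in $T$,
Theorem \ref{der} applies with $n=\bar n$ on the whole interval $[T_c,T]$. Thus
\begin{equation}\label{gap}
R_{\bar n}^2(T_c)-R_{\bar n}^2(T)\asymp T-T_c,\qquad
R_{\bar n}^2(T)<K_*/k_{\bar n}.
\end{equation}
Letting $T\downarrow T_c$ we find $R_\infty(T_c)=0$. By \eqref{Kinf},
$R_{\bar n}^2(T)$ is negligible compared with $R_{\bar n}^2(T_c)$. So
\eqref{tail} and \eqref{gap} give
$T-T_c\asymp\sum_{j\ge\bar n}l_j^{-1}$.

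We have $R_{\bar n-1}>0$, so $m_{\bar n-1}'(0)>1$. On the other hand,
\eqref{aff} allows us to apply Theorem \ref{high}(a) at $t'=t_{\bar n}$ with
$\rho^2\le C/k_{\bar n}$. Since $k_n(t_{n+j}-t_n)\to j/2$, there is a fixed $j$
such that $m_{\bar n+j}\le0.98z$ for all $T$ close to $T_c$. The two bounds of
Theorem \ref{high}(b) now give $\chi(T)\asymp2^{\bar n}/l_{\bar n}$.

\smallskip
{\it Parts} (2) {\it and} (3). For $T<T_c$ in $U$, Theorem \ref{der} applies on
$[T,T_c]$ for all $n>n_1$. Hence $R_\infty^2(T)\asymp T_c-T$. By monotonicity,
$R_\infty(T)>0$ for all $T<T_c$.

Let $T\le T_c$. By Theorem \ref{local}, the mean of $\hat p_n$ converges and
its standard deviation tends to $b$. Since $h_nR_n=K_n\to\infty$,
$R_{n+1}\sim R_n$ and $h_{n+1}\sim h_n$, we obtain
\begin{equation}\label{fin}
M_n\sim R_n,\qquad\hat M_n\sim\sqrt T R_n,\qquad
V_n\sim\frac{b\sqrt T}{3l_nR_n}.
\end{equation}
Let $V\sim V_n$. Then $V\bar p_n(\hat M_n+Vx,T)$ is obtained from
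$\hat p_{n-1}$ by an affine change of variable, whose coefficients converge and
whose slope tends to $b$. So it tends to $\pi$ in $C^2_{\rm loc}$. This
function and its first two derivatives are $O(e^{-\theta|x|})$ for every
$\theta<2b/3$, and $2b/3>1/3$ by \eqref{b}. Hence $\Delta_n(V,T)\to0$.

For $T<T_c$, relations \eqref{fin} give $M(T)=\sqrt TR_\infty(T)$, and all
of Part (3) follows. For $T=T_c$, \eqref{tail} and $R_\infty(T_c)=0$ give the
asymptotics of $M_n$ and the relation $K_n\sim b\,d_n$. So
$\hat M_n/d_n\sim V_n$, and Part (2) follows.

Finally, $h_n(|\bar\sigma_{n+1}|/\sqrt T-R_n)$ has a density proportional to
$(1+x/K_n)^{r-1}\hat p_n(x)$, and so its second moment is bounded. Thus
$|\bar\sigma_{n+1}|/(\sqrt TR_n)\to1$ in mean square. Together with rotation
invariance, this proves the last sentence of the theorem. \qed

\appendix
\section{The Proof of Proposition 3.1.}

Take $T_1=\frac12(r-1)^{-1/2}$ and put $L=\log(1+\varepsilon)$. Then
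$|L'|,|L''|\le0.011$, and
\[
\mu_0\propto e^{-W(|\bx|^2)/2},\qquad
W(S)=(1+T)S+\tfrac12\kappa T^2S^2-2L(TS).
\]
In (a)--(c), expectations refer to $\mu_0$ tilted by the field $h=k_0z$. The
Hessian of the radial function $\log F_0$ gives $m_0'=k_0\Var x_1$ and
$m_0/z=k_0\E x_2^2$.

\smallskip
(a) We have $W'(S)\ge\kappa T^2S$. Integration by parts, conditioning on
$|\bx|$ and Jensen's inequality give
\[
k_0z=\E[x_1W'(|\bx|^2)]\ge\kappa T^2\,\E\bigl(|\bx|B(h|\bx|)\bigr)^3
\ge\kappa T^2m_0^3 .
\]
With $\rho=2/(\sqrt\kappa\,T)$ this yields
$m_0^3\le\frac{27}{32}z\rho^2\le((z+\rho)/2)^3$. For $T\ge T_1$ we have
$3\rho^2/(r-1)\le48/\kappa$. By Condition C,
$t_\infty\ge0.16\sum l_n^{-1}>64/\kappa$.

\smallskip
(b) As $T\to0$, the density of $\mu_0$ tends to the standard normal density and
is dominated by a multiple of it. So $m_0'\to k_0\ge3$ uniformly on $[0,D]$.

\smallskip
(c) Define $a\ge0$ by $h=Aa$, where $A=1+T+\kappa T^2a^2$. Put
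$\vartheta=(1-(1+T)/A)^{1/2}\in[0,1]$. The density of
$\by=\sqrt A(\bx-a\be_1)$ is proportional to
\[
(1+\varepsilon)\exp\Bigl(-\frac{|\by|^2}2-
\Bigl(\vartheta y_1+\frac{\sqrt\kappa\,T}{2A}|\by|^2\Bigr)^2\Bigr).
\]
Without the factor $1+\varepsilon$, dominated convergence gives $\E y_2^2\to1$
and $\E y_1^2\to1/(1+2\vartheta^2)$ as $\kappa\to0$, uniformly in $h$ and
$T\le1/2$. With this factor we have, for small $\kappa$,
\[
A\,\E x_2^2\ge0.97,\qquad A\Var x_1\le1.03/(1+2\vartheta^2).
\]
Suppose that $\la=1$, that is, $k_0\E x_2^2=1$. Then $A\ge2.9$ and
$\vartheta^2>0.4$. So $m_0'=\Var x_1/\E x_2^2<1$, and $\la_w>0$ by \eqref{N}.

\smallskip
(d) Write the two spins as $\sqrt T(\bx\pm\bu)$. Then
\[
F_1(h)\propto\iint e^{hx_1+(1-l_1/2)|\bx|^2-|\bu|^2}
p(\sqrt T(\bx+\bu))\,p(\sqrt T(\bx-\bu))\,d\bx\,d\bu .
\]
Rescale the variables by $\sqrt T$ before differentiating in $T$. This gives
\[
-T\partial_T\log F_1(h)={\rm const}+\tfrac h2\,\E^hx_1
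+\E^h\bigl[(1-l_1/2)|\bx|^2-\phi(|\bx|)\bigr],
\]
where $\phi(\rho)$ is the conditional mean of $|\bu|^2$ given $\bx=\rho\be_1$.
The term $\frac h2\E^hx_1$ has a positive derivative for $h>0$, and
$1-l_1/2>1/4$. By \eqref{cov} it suffices to show that $\phi'(\rho)\le\rho/2$.

The conditional density of $\bu$ is proportional to $e^{-Q+L_++L_-}$, where
$L_\pm=L(T|\bx\pm\bu|^2)$ and
\[
Q=(1+T)|\bu|^2+\tfrac14\kappa T^2(|\bx+\bu|^4+|\bx-\bu|^4).
\]
The function $Q$ is even in $\bu$, and its Hessian is at least $2{\mathbf I}$.
For a density proportional to $e^{-Q}$ with such a Hessian, the Brascamp--Lieb
inequality \cite{BL} states that $\Var f\le\frac12\E|\nabla f|^2$. It gives
$\E u_i^2\le\frac12$, $\Var u_i^2\le1$ and $\Var|\bu|^2\le r$. The factor
$e^{L_++L_-}$ multiplies the normalized density by at most $1.05$. So under the
conditional law $\Var|\bu|^2\le1.05r$ and $\E u_i^4\le4$.

Now $\phi'=\Cov(|\bu|^2,\partial_\rho(-Q+L_++L_-))$. Up to a term independent
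of $\bu$, the second argument equals
\[
-\kappa T^2\rho(2|\bu|^2+4u_1^2)+2T\rho(L_+'+L_-')+2Tu_1(L_+'-L_-'),
\]
where $L_\pm'=L'(T|\bx\pm\bu|^2)$. Its absolute value is at most
\[
\rho\,(6\kappa T^2|\bu|^2+0.044T+0.088T^2u_1^2).
\]
For $T\le T_1$ we have $T\le1/2$ and $T\sqrt{1.05r}\le0.73$. The
Cauchy--Schwarz inequality gives $|\phi'|\le0.73\,(6\kappa r+0.132)\,\rho$,
which is at most $\rho/2$ if $\kappa\le1/(20r)$. \qed

\medskip\noindent
{\it Remark.} Besides Proposition \ref{init}, the proof of Theorem \ref{T2}
used only that $\nu$ is as in Theorem \ref{T1} and integrates $|\bx|^{-1/2}$.
Let $\nu$ be the uniform measure on the unit sphere. Then
$m_0(z)=T^{-1/2}B(k_0z/\sqrt T)$, and $B(x)/x=\sum_j2/(x^2+z_j^2)$, where
$\pm iz_j$ are the zeros of $I$, all purely imaginary. Part (a) holds with a
large $T_1$, because $m_0\le T^{-1/2}$. The function $m_0/z$ has a negative
derivative in $z^2$, and $m_0(D)\to\infty$ as $T\to0$; this gives (c) and (b).
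Part (d) follows from $\partial_Tm_0<0$, \eqref{u} and \eqref{cov}. The
densities $p_n$ exist for large $n$. So Theorem \ref{T2} holds for this measure
under Conditions A and B and Dyson's condition. For $r=3$ this is the
Heisenberg model of \cite{D}.

\end{document}
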